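\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Hone}{\mathrm{H}^1}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
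\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{A short proof that cyclic covers deform in towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dang proved that an equal-characteristic deformation of a subcover of a cyclic
cover of curves extends, after a finite base change, to a deformation of the
whole cover. We give a short algebraic proof. We represent the given deformation
by an integral Witt vector with small poles and write down the next coordinate.
Hurwitz trees, rigid analysis and ramification theory over imperfect residue
fields are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$. Curves over $k$
are smooth, projective and connected.

A tamely ramified Galois cover of curves over $k$ lifts to characteristic zero,
by Grothendieck \cite[XIII]{SGA1}. Wildly ramified covers need not lift, but
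Oort conjectured that cyclic ones do. This was proved by Sekiguchi, Oort and
Suwa \cite{SOS} when $p^2$ does not divide the degree, by Green and Matignon
\cite{GM} when $p^3$ does not, and in general by Obus and Wewers \cite{OW}
together with Pop \cite{Pop}. Sa\"idi \cite{Saidi} proposed a refinement in which
part of the lift is prescribed.

\begin{question}\label{q:saidi}
Does every lift of a subcover of a cyclic cover extend, after a finite base
change, to a lift of the whole cover?
\end{question}

The question also makes sense over $k[[t]]$. It is not trivial there, because a
wild branch point can split into several points on the generic fiber. Dang
answered this version, and our purpose is to give a simpler proof of his result.

\begin{theorem}[{Dang \cite[Theorem 1.2]{Dang}}]\label{thm:main}
Let $G$ be a finite cyclic group with a quotient $H$. Let $\phi\colon Z\to X$ be
a $G$-Galois cover of curves over $k$, and let $\psi\colon Y\to X$ be its
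$H$-Galois subcover. Let $\Psi\colon\cY\to\cX$ be a deformation of $\psi$ over a
complete discrete valuation ring $R$ of characteristic $p$. Then, for some finite
extension $R'/R$, there is a deformation $\Phi\colon\cZ\to\cX_{R'}$ of $\phi$
whose $H$-Galois subcover is $\Psi\otimes_RR'$:
\[
\begin{tikzcd}
Z \arrow[r] \arrow[d,dashed] & Y \arrow[r,"\psi"] \arrow[d]
  & X \arrow[r] \arrow[d] & \Spec k \arrow[d]\\
\cZ \arrow[r,dashed] & \cY_{R'} \arrow[r,"\Psi"] & \cX_{R'} \arrow[r] & \Spec R'.
\end{tikzcd}
\]
\end{theorem}

The proof in \cite{Dang}, which is the only earlier one we know, follows the
method of \cite{OW}. After a reduction to covers of a disc, it records Kato's
refined Swan conductors of $\Psi$ on subdiscs in a Hurwitz tree and extends that
tree by one level. It then builds the new cover from the leaves to the root,
solving a rigid-analytic minimization problem on each edge. Our proof treats all
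the branch points in a disc at once, and their mutual distances play no role.
Besides basic facts on curves, it uses Artin--Schreier--Witt theory, classical
ramification theory with algebraically closed residue field, and Grothendieck's
theorem for the prime-to-$p$ part. No result of \cite{Dang} is used.

\begin{remark}
Dang and Hippold \cite{DH} apply Theorem~\ref{thm:main} to moduli spaces of
cyclic covers. Lifting to characteristic zero with a prescribed quotient is
studied by Kalita and Ray \cite{KR}, again by passing from small discs to larger
ones. Our argument needs Witt vector equations on both fibers, so it does not
address Question~\ref{q:saidi} in mixed characteristic.
\end{remark}

\subsection{Outline of the proof}

The main task is to append one coordinate to a Witt vector $a$ so that the result
has a prescribed reduction and small conductors on the generic fiber. Conductors
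are usually read from the reduced form of a Witt vector. The difficulty is that
passing to this form puts powers of the uniformizer of $R$ in the denominators,
and then the reduction is no longer visible. We avoid this as follows.

\begin{enumerate}[label=Step \arabic*.,leftmargin=*]
\item A genus count reduces the theorem to a statement about dividing a character
of a punctured disc by $p$ (Proposition~\ref{prop:local}).
\item If the poles of $a$ are at most $p$ times as large as necessary, then its
conductor can still be read from the form
$\omega(a)=\sum a_i^{p^{n-i}-1}da_i$ (Lemma~\ref{lem:test}).
\item Allowing this factor of $p$ is enough to find a representative that is
integral over $R$ (Proposition~\ref{prop:small}).
\item If $\omega(a)=s\,dx/x$, an explicit integral coordinate $g$ gives
$\omega(a,g)=s^p\,dx/x$ (Lemma~\ref{lem:cartier}). Step 2 bounds the conductors
of $(a,g)$ on both fibers, and one further term corrects the reduction
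(\S\ref{sec:proof}).
\end{enumerate}

\begin{remark}
Several ingredients come from earlier work. Adding one level at a time is the
strategy of \cite{GM,OW,Dang}. Step 1 contains versions of the usual
local-to-global principle \cite{GM,BM} and of the different criterion
\cite[I, 3.4]{GM}. The pole filtration on Witt vectors is Brylinski's \cite{Bry},
and the map $\omega$ is Serre's \cite{Serre58}. Lemma~\ref{lem:test} is an
elementary case of the known relation between $\omega$ and the conductor
\cite{Kato,Matsuda,KatoRussell}. We distribute the new conductors as in
\cite[\S6.2]{Dang}, multiplying them by $p$ at all branch points but one. The
form $s^p\,dx/x$ solves the Cartier equation that is considered in
\cite[\S6]{Dang} at the vertices of a tree. Correction terms like ours appear in
\cite[Key Lemma 3.2]{Pop} and \cite[\S5.5]{Dang}. What we add is Step 3, and the
observation that it allows the Cartier equation to be solved once, over $R$.
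\end{remark}

\subsection{Notation and conventions}

As in \cite{Dang}, the base $R$ of a deformation is a $k$-algebra with residue
field $k$. Thus $R=k[[t]]$. We write $K$ for its fraction field and $K^{a}$ for
an algebraic closure. To \emph{enlarge} $R$ is to replace it by its integral
closure in a finite extension of $K$, keeping the notation. A bar denotes
reduction modulo $t$. A \emph{deformation} of a $G$-Galois cover is a $G$-Galois
cover of smooth proper $R$-curves, with a $G$-equivariant identification of its
special fiber with the given cover.

A \emph{character} of a connected scheme $T$ is a continuous homomorphism
$\pi_1(T)\to\QQ/\ZZ$. Characters form an additive group $\Hone(T)$, written
$\Hone(B)$ if $T=\Spec B$. Those killed by $N$ classify torsors under
$\frac1N\ZZ/\ZZ$.

\section{Cyclic covers and their deformations}\label{sec:covers}

In this section we state the local result and deduce Theorem~\ref{thm:main}
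from it.

\subsection{Artin--Schreier--Witt theory}

Let $B$ be a domain of characteristic $p$. Let $F$ be the Frobenius of the group
$W_n(B)$ of Witt vectors $a=(a_1,\dots,a_n)$, and put $\wp=F-1$.
Artin--Schreier--Witt theory identifies $W_n(B)/\wp W_n(B)$ with the
$p^n$-torsion of $\Hone(B)$, functorially in $B$. We write $[a]$ for the
character of $a$. For $g\in B$ we have
\begin{equation}\label{eq:witt}
p\,[a,g]=[a],\qquad [a,g]=[a,0]+[g].
\end{equation}
So the solutions of $p\chi=[a]$ are exactly the characters $[a,g]$.

Now let $L=\kappa((z))$, with $\kappa$ algebraically closed of characteristic
$p$. The \emph{Swan conductor} $\sw\chi$ of a nonzero $\chi\in\Hone(L)$ is its
largest upper ramification break, and its \emph{conductor} is
$\cond\chi=\sw\chi+1$. Both are $0$ for $\chi=0$. They depend only on the group
generated by $\chi$, and their value on a sum is at most the maximum of their
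values on the summands. We have $\sw\chi=0$ if and only if $\chi$ has order prime
to $p$.

For $a\in W_n(L)$ put
\[
\ell(a)=\max\bigl(0,\ \max_i\,(-p^{n-i}\ord_z a_i)\bigr).
\]
Call $a$ \emph{reduced} if each $a_i$ is a $\kappa$-linear combination of powers
$z^{-j}$ with $j>0$ and $p\nmid j$. We use the following classical formula; see
\cite[Theorem 1.1]{Garuti} and \cite[\S2]{OW}.

\begin{theorem}\label{thm:breaks}
Every class in $W_n(L)/\wp W_n(L)$ contains a reduced vector $\alpha$, and
$\sw[\alpha]=\ell(\alpha)$.
\end{theorem}

In particular, the Swan conductor of a character of order $p$ is prime to $p$,
and every character of $p$-power order satisfies
\begin{equation}\label{eq:growth}
\sw\chi\ge p\sw(p\chi).
\end{equation}

\subsection{Characters of a punctured disc}\label{sec:disc}

Fix a finite set $S\subset tR$ containing $0$. An \emph{$S$-polynomial} is a
monic polynomial in $x$ with all its roots in $S$. Put
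\[
A=R[[x]],\qquad B=A\bigl[(x-b)^{-1}: b\in S\bigr].
\]
Since $B/tB=k((x))$, a character $\chi\in\Hone(B)$ has a reduction
$\bar\chi\in\Hone(k((x)))$. For $b\in S$ we have $A=R[[x-b]]$, so $B[1/t]$ embeds
in $L_b=K^{a}((x-b))$. We write $\ord_b$, $\ell_b$, $\sw_b$ and $\cond_b$ for the
invariants computed in $L_b$.

An element of $A$ that vanishes at $b$ is divisible by $x-b$. Hence, for $g\in B$
and an $S$-polynomial $h$,
\begin{equation}\label{eq:poles}
g\in h^{-1}A\iff \ord_b g\ge-\ord_b h\ \text{ for all } b\in S.
\end{equation}
The same holds with $B[1/t]$ and $A[1/t]$ in place of $B$ and $A$.

\begin{definition}
For $\chi\in\Hone(B)$ put
\[
\nu(\chi)=\sw_0\chi+\sum_{b\in S\setminus\{0\}}\cond_b\chi .
\]
We call $\chi$ \emph{tight} if $\nu(\chi)\le\sw\bar\chi$.
\end{definition}

If $\chi$ is ramified at $0$ and $\bar\chi\neq0$, this says that the total
conductor on the generic fiber is at most the conductor on the special fiber.
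The following is the local result. Its proof, in
\S\S\ref{sec:conductors}--\ref{sec:technical}, is independent of the rest of this
section.

\begin{proposition}\label{prop:local}
Let $\chi\in\Hone(B)$ be tight and of $p$-power order, and let
$\xi\in\Hone(k((x)))$ satisfy $p\xi=\bar\chi$. After enlarging $R$, there is a
tight $\chi'\in\Hone(B)$ with $p\chi'=\chi$ and $\bar\chi'=\xi$.
\end{proposition}

\subsection{The given deformation}\label{sec:setup}

We take the notation of Theorem~\ref{thm:main}. Put $N=|G|$ and $e=|G|/|H|$.
Identify $G$ with $\frac1N\ZZ/\ZZ$ and $H$ with $\frac eN\ZZ/\ZZ$, so that
$G\to H$ is multiplication by $e$. Choose a nonempty finite set
$\Sigma\subset X(k)$ containing the branch locus of $\phi$, and put
$U=X\setminus\Sigma$.

For $0\ne\sigma\in H$, let $\Delta_\sigma\subset\cY$ be the fixed scheme of
$\sigma$. Since $\sigma$ acts nontrivially on $Y$, this is a relative effective
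Cartier divisor. Enlarge $R$ so that each $\Delta_\sigma$ is a sum of sections.
For $q\in\Sigma$, choose a section $P_q$ of $\cX$ through $q$ as follows. If the
inertia group of $\psi$ at $q$ has a generator $\sigma_q\ne0$, take the image of
a section in $\Delta_{\sigma_q}$ through a point above $q$. Otherwise take any
section through $q$.

Let $\cD$ be the union of the $P_q$ and the images of the $\Delta_\sigma$. It is
a relatively ample divisor, so $\cU=\cX\setminus\cD$ is affine, with special
fiber $U$. Over $\cU$ the cover $\Psi$ is an $H$-torsor. Let $\eta\in\Hone(\cU)$
be its character.

For $q\in\Sigma$, write $A_q=\widehat{\cO}_{\cX,q}=R[[x]]$, where $x=0$ defines
$P_q$. The sections in $\cD$ through $q$ give a set $S_q$ and a ring $B_q$ as in
\S\ref{sec:disc}. We call a character of $\cU$ \emph{tight} if its restriction
to every $B_q$ is tight.

\begin{lemma}\label{lem:given}
Every multiple $\lambda$ of $\eta$ is tight.
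\end{lemma}

\begin{proof}
View $\lambda$ as a homomorphism $H\to\QQ/\ZZ$. Artin's formula for the conductor
\cite[VI, \S2]{SerreLF} says that, on each geometric fiber,
\[
\Psi^*\Bigl(\sum_P\cond_P(\lambda)\,P\Bigr)
=\sum_{\sigma\ne0}\bigl(1-\exp(2\pi i\lambda(\sigma))\bigr)\Delta_\sigma .
\]
The part of $\Delta_\sigma$ that specializes to points above $q$ has the same
degree on both fibers. Therefore
$\sum_{b\in S_q}\cond_b\lambda=\cond_q\bar\lambda$. If $\bar\lambda$ is
unramified at $q$, all these terms vanish. Otherwise $\lambda(\sigma_q)\ne0$, so
$\lambda$ is ramified at $P_q$. Subtracting $1$ from both sides then gives
$\nu(\lambda|_{B_q})=\sw_q\bar\lambda$.
\end{proof}

\subsection{From local to global}

\begin{lemma}\label{lem:global}
Let $\chi\in\Hone(\cU)$ be tight and of $p$-power order, and let $\xi\in\Hone(U)$
satisfy $p\xi=\bar\chi$. After enlarging $R$, there is a tight
$\chi'\in\Hone(\cU)$ with $p\chi'=\chi$ and $\bar\chi'=\xi$.
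\end{lemma}

\begin{proof}
Write $\chi=[a]$ and $\xi=[\bar a,\bar g]$, and lift $\bar g$ to $g\in\cO(\cU)$.
Then $\chi^\circ=[a,g]$ has all the required properties except perhaps
tightness. Proposition~\ref{prop:local} gives a tight solution over each $B_q$.
It has the form $\chi^\circ+[g_q]$ with $g_q\in B_q$ and $[\bar g_q]=0$. Changing
$g_q$ by an element of $\wp B_q$, we may assume $g_q\in tB_q$. It suffices to
find $f\in\cO(\cU)$ with $[tf]=[g_q]$ over every $B_q$, since then
$\chi'=\chi^\circ+[tf]$ works.

As $\cU$ is affine and $\cD$ is finite over the complete ring $R$, taking
principal parts gives an exact sequence, compatible with Frobenius,
\[
\cO(\cU)\longrightarrow\bigoplus_{q\in\Sigma}B_q/A_q\longrightarrow
M:=\Hone(\cX,\cO_\cX)\longrightarrow0 .
\]
Here $M$ is a finite free $R$-module. Let $v\in tM$ be the class of $(g_q)$.
Since $F^jv\in t^{p^j}M$, the series $w=-\sum_{j\ge0}F^jv$ converges in $tM$, and
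$\wp w=v$. Lift $w$ to $(c_q)$ with $c_q\in tB_q$. The class of
$\bigl(t^{-1}(g_q-\wp c_q)\bigr)$ in $M$ is killed by $t$, hence is zero. So some
$f\in\cO(\cU)$ satisfies $tf\equiv g_q-\wp c_q$ modulo $A_q$ for all $q$.
Finally, $A_q=\wp A_q$ by Hensel's lemma.
\end{proof}

For the prime-to-$p$ part we use the abelian case of Grothendieck's theorem on
tame covers.

\begin{theorem}[{\cite[XIII, \S2]{SGA1}}]\label{thm:tame}
For every subset $T\subseteq\Sigma$, the reduction map
$\Hone\bigl(\cX\setminus\bigcup_{q\in T}P_q\bigr)\to\Hone(X\setminus T)$ is
bijective on characters of order prime to $p$.
\end{theorem}

\subsection{Deduction of Theorem \ref{thm:main}}

Let $\xi\in\Hone(U)$ be the character of $\phi$, so that $\bar\eta=e\xi$. For any
character $\lambda$, write $\lambda=\lambda_p+\lambda_{p'}$ for its decomposition
into parts of $p$-power order and of order prime to $p$. Both parts are multiples
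of $\lambda$.

\subsubsection{The character}
Write $e=p^re'$ with $p\nmid e'$. The character $e'^{-1}\eta_p$ is a multiple of
$\eta$ and reduces to $p^r\xi_p$. It is tight by Lemma~\ref{lem:given}. Applying
Lemma~\ref{lem:global} $r$ times, we get $\chi_p\in\Hone(\cU)$ of $p$-power order
with
\[
\bar\chi_p=\xi_p,\qquad e\chi_p=\eta_p .
\]
Each $p^i\chi_p$ is tight, by construction for $i<r$ and by
Lemma~\ref{lem:given} for $i\ge r$. Hence every multiple of $\chi_p$ is tight.

Let $\chi_{p'}$ be the lift of $\xi_{p'}$ given by Theorem~\ref{thm:tame} for
$T=\Sigma$. The character $\eta_{p'}$ is tight and its reduction is tame, so it
is unramified away from the $P_q$. By injectivity in Theorem~\ref{thm:tame},
$e\chi_{p'}=\eta_{p'}$. Thus $\chi=\chi_p+\chi_{p'}$ satisfies $\bar\chi=\xi$ and
$e\chi=\eta$. In particular $N\chi=0$.

We claim that every multiple $\lambda$ of $\chi$ satisfies
\begin{equation}\label{eq:total}
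\sum_{b\in S_q}\cond_b\lambda\le\cond_q\bar\lambda\qquad(q\in\Sigma).
\end{equation}
Over $B_q$, the part $\lambda_{p'}$ is tame at $0$ and unramified at the other
points of $S_q$. So
$\nu(\lambda)=\nu(\lambda_p)\le\sw_q\bar\lambda_p=\sw_q\bar\lambda$. If
$\bar\lambda$ is ramified at $q$, adding $1$ gives \eqref{eq:total}. If not, then
$\nu(\lambda_p)=0$, so $\lambda_p$ is unramified at all points of $S_q$. The same
holds for $\lambda_{p'}$, by Theorem~\ref{thm:tame} for
$T=\Sigma\setminus\{q\}$ and $T=\Sigma$. This proves the claim.

\subsubsection{The cover}
Let $\cZ$ be the normalization of $\cX$ in the $G$-torsor over $\cU$ defined by
$\chi$. Enlarging $R$ first, we may assume that $\cZ_K$ is smooth. The normal
surface $\cZ$ is Cohen--Macaulay and finite over the regular surface $\cX$, hence
flat over it. So $\cZ_k$ is flat over $X$. It agrees $G$-equivariantly with $Z$
over $U$, and is therefore an integral curve with normalization $Z$. By flatness,
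$\cZ_K$ is geometrically connected and its genus is the arithmetic genus
$p_a(\cZ_k)$. The Riemann--Hurwitz and conductor--discriminant formulas
\cite[VI, \S\S3--4]{SerreLF}, together with \eqref{eq:total}, give
\begin{align*}
2p_a(\cZ_k)-2
&=N(2g_X-2)+\sum_{j=0}^{N-1}\sum_{q\in\Sigma}\sum_{b\in S_q}\cond_b(j\chi)\\
&\le N(2g_X-2)+\sum_{j=0}^{N-1}\sum_{q\in\Sigma}\cond_q(j\xi)=2g_Z-2 .
\end{align*}
A singular integral curve has larger arithmetic genus than its normalization.
Hence $\cZ_k=Z$, and $\Phi\colon\cZ\to\cX$ is a deformation of $\phi$.

The quotient of $\cZ$ by $\ker(G\to H)$ is the normalization of $\cX$ in the
torsor of $e\chi=\eta$, so it is isomorphic to $\cY$ as an $H$-cover. After
composing with an element of $H$, this isomorphism induces the identity on $Y$.
This proves Theorem~\ref{thm:main}, given Proposition~\ref{prop:local}. \qed

\section{Conductors and integral Witt vectors}\label{sec:conductors}

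\subsection{Reading the conductor from a differential form}

Let $L=\kappa((z))$ as before. The $i$-th coordinate of a sum or difference of
Witt vectors is isobaric of weight $p^{i-1}$ when the $j$-th coordinates have
weight $p^{j-1}$. Hence $\ell(a\pm a')\le\max(\ell(a),\ell(a'))$. Since
$\ell(Fa)=p\,\ell(a)$, it follows that
\begin{equation}\label{eq:wp}
\ell(\wp a)=p\,\ell(a).
\end{equation}
Put
\[
\omega(a)=\sum_{i=1}^n a_i^{p^{n-i}-1}\,da_i .
\]
Over $\ZZ$, this expression is $p^{1-n}$ times the differential of the ghost
component $\sum p^{i-1}a_i^{p^{n-i}}$, so $\omega$ is additive. In characteristic
$p$ we have $\omega(Fa)=0$.

The term belonging to a nonzero $a_i$ is $a_i^{p^{n-i}}da_i/a_i$. Therefore
$\omega(a)$ has a pole of order at most $\ell(a)+1$. If $a$ is reduced and
nonzero, the order is exactly $\ell(a)+1$. Indeed, the nonzero terms then have
poles of orders $p^{n-i}m_i+1$, where $m_i=-\ord_z a_i$ is prime to $p$, and these
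numbers are distinct.

\begin{lemma}\label{lem:test}
Let $m\ge0$ be an integer and let $a\in W_n(L)$ satisfy $\ell(a)\le pm$. Then
$\sw[a]\le m$ if and only if $\omega(a)$ has a pole of order at most $m+1$.
\end{lemma}

\begin{proof}
Write $a=\alpha+\wp\beta$ with $\alpha$ reduced, and put
$r=\ell(\alpha)=\sw[a]$. Then $\omega(a)=\omega(\alpha)-\omega(\beta)$, and
$\ell(\beta)\le\max(m,r/p)$ by \eqref{eq:wp}. If $r\le m$, both $\omega(\alpha)$
and $\omega(\beta)$ have poles of order at most $m+1$. If $r>m$, then
$\ell(\beta)<r$, so $\omega(a)$ has a pole of order exactly $r+1$.
\end{proof}

Taking $m=\ell(a)$ shows that
\begin{equation}\label{eq:crude}
\sw[a]\le\ell(a)\qquad\text{for every } a\in W_n(L).
\end{equation}

\subsection{Integral representatives with small poles}

We return to the rings $A$ and $B$ of \S\ref{sec:disc}.

\begin{lemma}\label{lem:integral}
Let $g\in B$, and let $h$ be an $S$-polynomial with $\sw_b[g]\le p\ord_bh$ for
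all $b\in S$. After enlarging $R$, there is $c\in B$ with $g-\wp c\in h^{-p}A$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:breaks}, for each $b$ there is $c_b\in L_b$ such that
$g-\wp c_b$ has a pole of order at most $p\ord_bh$. Let $c$ be the sum of the
polar parts of the $c_b$. After enlarging $R$, we have $c\in B[1/t]$ and, by
\eqref{eq:poles},
\begin{equation}\label{eq:generic}
g-\wp c\in h^{-p}A[1/t].
\end{equation}
Among the solutions of \eqref{eq:generic}, choose $c=t^{-m}y$ with $y\in B$ and
$m\ge0$ minimal. By \eqref{eq:poles} we have $B\cap h^{-p}A[1/t]=h^{-p}A$, so it
suffices to show that $m=0$.

Suppose $m>0$. Multiplying \eqref{eq:generic} by $t^{pm}$ gives
\[
t^{pm}g-y^p+t^{(p-1)m}y\in B\cap h^{-p}A[1/t]=h^{-p}A .
\]
Reducing modulo $t$, we find $(\bar h\bar y)^p\in k[[x]]$, and so
$\bar h\bar y\in k[[x]]$. Thus $y=y_1+ty_2$ with $y_1\in h^{-1}A$ and $y_2\in B$.
Since $\wp(t^{-m}y_1)\in h^{-p}A[1/t]$, the element $t^{-(m-1)}y_2$ also solves
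\eqref{eq:generic}. This contradicts the minimality of $m$.
\end{proof}

Let $\chi\in\Hone(B)$ be killed by $p^n$, where $n\ge1$. Put
\begin{equation}\label{eq:hi}
h_i=\prod_{b\in S}(x-b)^{\sw_b(p^{n-i}\chi)}\qquad(1\le i\le n).
\end{equation}
By \eqref{eq:growth}, $h_i^{p^{n-i}}$ divides $h_n$.

\begin{proposition}\label{prop:small}
After enlarging $R$, we have $\chi=[a_1,\dots,a_n]$ with $a_i\in h_i^{-p}A$ for
all $i$. In particular $a_i^{p^{n-i}}\in h_n^{-p}A$.
\end{proposition}

\begin{proof}
By induction on $n$, we have $p\chi=[a_1,\dots,a_{n-1}]$ with $a_i\in h_i^{-p}A$;
for $n=1$ there is nothing to choose. Put $a^\circ=(a_1,\dots,a_{n-1},0)$. Then
$\chi=[a^\circ]+[g]$ for some $g\in B$, by \eqref{eq:witt}. We have
$\ell_b(a^\circ)\le p\ord_bh_n$ and $\sw_b\chi=\ord_bh_n$. So \eqref{eq:crude}
gives $\sw_b[g]\le p\ord_bh_n$. Apply Lemma~\ref{lem:integral} to $g$ and $h_n$,
and take $a_n=g-\wp c$.
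\end{proof}

\section{Proof of Proposition \ref{prop:local}}\label{sec:proof}

Let $\chi$ and $\xi$ be as in the proposition. Choose $n\ge1$ with $p^n\chi=0$,
define $h_i$ by \eqref{eq:hi}, and write $\chi=[a]$ as in
Proposition~\ref{prop:small}. Put
\[
h=x^{\sw_0\chi}\prod_{b\ne0}(x-b)^{\cond_b\chi},\qquad u=\sw\xi .
\]
Then $h_n$ divides $h$, and $\deg h=\nu(\chi)$. Tightness and \eqref{eq:growth}
give
\begin{equation}\label{eq:room}
p\deg h\le p\sw\bar\chi\le u .
\end{equation}

\subsection{The next coordinate}

Differentials are taken relative to $R$. Write $\omega(a)=s\,dx/x$ with $s\in B$.
For each $b\in S$ we have $\ell_b(a)\le p\sw_b\chi$. If $\sw_b\chi>0$,
Lemma~\ref{lem:test} shows that $\omega(a)$ has a pole of order at most
$\sw_b\chi+1=\ord_b(xh)$ at $b$. If $\sw_b\chi=0$, then $a$ and $\omega(a)$ are
regular at $b$. By \eqref{eq:poles}, it follows that
\begin{equation}\label{eq:s}
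s\in h^{-1}A .
\end{equation}
The next lemma is a direct computation, which we give in \S\ref{sec:technical}.

\begin{lemma}\label{lem:cartier}
There is $g\in h_n^{-p^2}A$ such that $\omega(a,g)=s^p\,dx/x$.
\end{lemma}

Put $a'=(a,g)\in W_{n+1}(B)$. The elements $a_i^{p^{n+1-i}}$ and $g$ all lie in
$h_n^{-p^2}A$. Hence
\begin{equation}\label{eq:levels}
\ell_b(a')\le p^2\sw_b\chi\quad(b\in S),\qquad \ell(\bar a')\le p^2\deg h .
\end{equation}

\subsection{Its conductors}

By \eqref{eq:s} we have $\omega(a')\in h^{-p}A\,dx/x$. In view of
\eqref{eq:levels}, Lemma~\ref{lem:test} applies in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item At $b=0$, take $m=p\sw_0\chi=\ord_0h^p$. We get $\sw_0[a']\le\ord_0h^p$.
\item At a root $b\ne0$ of $h$, take $m=\ord_bh^p-1=p\sw_b\chi+p-1$. We get
$\cond_b[a']\le\ord_bh^p$. This inequality also holds at the remaining points
$b\neq0$ of $S$, where $a'$ is regular.
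\item On the special fiber, take $m=p\deg h$. We get
$\sw[\bar a']\le p\deg h\le u$.
\end{enumerate}

\subsection{Correcting the reduction}

The character $\xi-[\bar a']$ is killed by $p$, and its Swan conductor is at most
$u$ by (iii). By Theorem~\ref{thm:breaks} it equals $[c/x^u]$ for some
$c\in k[x]\subset A$. Set
\[
h'=x^{\,u-p\deg h}\,h^p,\qquad \chi'=[a']+[c/h'] .
\]
By \eqref{eq:room}, $h'$ is an $S$-polynomial. It has degree $u$, so it reduces
to $x^u$. Therefore $p\chi'=\chi$ and $\bar\chi'=\xi$.

By \eqref{eq:crude}, $\sw_b[c/h']\le\ord_bh'$ for all $b\in S$. For $b\ne0$ the
right side is divisible by $p$, while the Swan conductor of a character of order
$p$ is not. So $\cond_b[c/h']\le\ord_bh'$ for $b\ne0$. Together with (i) and
(ii), this gives
\[
\nu(\chi')\le\sum_{b\in S}\ord_bh'=u=\sw\bar\chi' .
\]
Thus $\chi'$ is tight. \qed

\begin{example}
Let $p=2$, $S=\{0,t\}$ and $a=(x+t^2)/\bigl(x^2(x+t)^2\bigr)$. The character
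$[a]$ has conductor $2$ at both points and reduces to $[x^{-3}]$. Take
$\xi=[x^{-3},0]$, which has conductor $7$. The obvious lift $[a,0]$ is not tight.
Indeed,
\[
\omega(a,0)=\frac{(x+t^2)\,dx}{x^4(x+t)^4},
\]
so its conductors are $4$ and $4$ by Lemma~\ref{lem:test}. Formula \eqref{eq:g}
below gives
\[
g=\frac{t^2x}{x^4(x+t)^4},\qquad \omega(a,g)=\frac{dx}{x^3(x+t)^4}.
\]
The character $[a,g]$ also reduces to $\xi$, and its conductors are $3$ and $4$.
\end{example}

\section{Proof of the technical lemma}\label{sec:technical}

It remains to prove Lemma~\ref{lem:cartier}. The series $\delta(c)$ below comes
from the $p$-derivation attached to a lift of Frobenius \cite{Joyal}, and
\eqref{eq:delta} is a form of the standard identity behind the inverse Cartier
operator.

\begin{proof}[Proof of Lemma \ref{lem:cartier}]
Put $\theta=x\,d/dx$. For $c=\sum c_jx^j$ with indeterminate coefficients $c_j$,
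the series
\[
\delta(c)=\frac1p\Bigl(\sum_j c_j^px^{pj}-c^p\Bigr)
\]
has coefficients in $\ZZ[c_0,c_1,\dots]$, and
$\theta\delta(c)=\sum_j jc_j^px^{pj}-c^{p-1}\theta c$. Specializing the $c_j$
defines $\delta(c)\in A$ for every $c\in A$, with
\begin{equation}\label{eq:delta}
\theta\delta(c)=(\theta c)^p-c^{p-1}\theta c .
\end{equation}
Since $h_i^pa_i\in A$, we may put $\delta_i=h_i^{-p^2}\delta(h_i^pa_i)$. The
derivation $\theta$ kills $p$-th powers, so \eqref{eq:delta} gives
$\theta\delta_i=(\theta a_i)^p-a_i^{p-1}\theta a_i$. Define
\begin{equation}\label{eq:g}
g=\sum_{i=1}^n a_i^{\,p^{n+1-i}-p}\,\delta_i .
\end{equation}
The $i$-th term lies in $h_i^{-p^{n+2-i}}A\subseteq h_n^{-p^2}A$. The coefficient
of $dx/x$ in $\omega(a,g)$ is
\[
\sum_{i=1}^n a_i^{p^{n+1-i}-1}\theta a_i+\theta g
=\sum_{i=1}^n a_i^{p^{n+1-i}-p}(\theta a_i)^p
=\Bigl(\sum_{i=1}^n a_i^{p^{n-i}-1}\theta a_i\Bigr)^p=s^p .\qedhere
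\]
\end{proof}

This completes the proofs of Proposition~\ref{prop:local} and
Theorem~\ref{thm:main}.

\end{document}
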